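\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\wt}{w_{\rm triv}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Li}{\operatorname{Li}_2}

\begin{document}
\title{Exact knotting length of polymer loops\\ with very broadly distributed segments}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The fraction of unknots among polymer loops of $N$ segments is customarily fitted by $A\exp(-N/N_0)$, with $N_0$ taken from simulation. For segment vectors with density proportional to $1/(1+r^\alpha)$, Moore and Grosberg found numerically that $N_0$ diverges as $\alpha\to3$, with exponent $2.1\pm0.1$ and amplitude $1080\pm150$, and left the divergence unexplained. We prove that the exponential law becomes exact in this limit, with
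\[
N_0=\frac{11520}{\pi^2(\alpha-3)^2}\approx\frac{1167}{(\alpha-3)^2}.
\]
We also find the limiting distribution of the knot type, and we bound the unknot probability from both sides for arbitrarily long loops. For a general class of very broad distributions, and chains closed by a chord, $1/N_0$ is asymptotic to $\pi^2/11520$ times the mean square of the local tail exponent.
\end{abstract}

\section{Introduction: Statement of the Problem}

A long cord that is shaken and then closed into a loop is usually knotted. Frisch and Wasserman \cite{FW} and Delbr\"uck \cite{De} conjectured the same of ring polymers. Decades of simulation (see, e.g., \cite{DT}) are summarized by the formula
\begin{equation}\label{eq:law}
\wt(N)\approx A\exp(-N/N_0)
\end{equation}
for the probability that a loop of $N$ segments is a trivial knot.

Theory has said much less. Exponential decay is proved for lattice polygons \cite{SW,Pi}. For Gaussian and equilateral loops, the published bound is $\wt\le\exp(-N^c)$ for some $c>0$ \cite{DPS,Di}. None of these arguments determines $N_0$. Simulations have meanwhile become very precise \cite{Xi,CSS}. They give $N_0=259.3\pm0.2$ for equilateral loops, once a weak power-law prefactor is allowed \cite{Xi}, and they have been used to test a Poisson description of the prime summands of self-avoiding loops \cite{CDSSU}. Exact values are available for very short loops: the hexagon on six random points of a sphere is knotted with probability $1/16\pi^2$ \cite{GPS}. We know of no freely jointed model for which $N_0$ has been calculated, even asymptotically.

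Our point of departure is the work of Moore and Grosberg \cite{MG}. They drew the segment vectors from the generalized Cauchy--Lorentz density
\begin{equation}\label{eq:P}
P(r)=\frac{\alpha\sin(3\pi/\alpha)}{4\pi^2}\,\frac1{1+r^\alpha},\qquad\alpha>3,
\end{equation}
and fitted their data by
\begin{equation}\label{eq:fit}
N_0\approx266+B(\alpha-3)^{-\beta},\qquad B=1080\pm150,\quad\beta=2.1\pm0.1.
\end{equation}
They left two questions open: what causes this divergence, and which property of the distribution determines $N_0$. We answer the first, and we answer the second for very broad distributions.

The mechanism is as follows. When $\eps=\alpha-3$ is small, the logarithms of the segment lengths are spread over a range $1/\eps$, so two segments have comparable lengths with probability of order $\eps$. Seen on the scale of a given segment, much longer segments are rays and much shorter ones are points. Two rays need three segments between them to make a knot. This takes two coincidences of scale, so knots appear at a rate of order $\eps^2$.

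Section \ref{sec:methods} describes the models, the treatment of the closure constraint and the way we identify the knot type. Section \ref{sec:results} proves the results, apart from one average, which is evaluated in the appendix.

To state the results, put
\[
\eps=\alpha-3,\qquad\kappa=\frac{\pi^2}{11520}.
\]
By the \emph{loop} we mean $N$ independent vectors with density \eqref{eq:P}, conditioned to have zero sum. Let $\T(\mu)$ be the connected sum of a Poisson number of trefoils with mean $\mu$, each independently right- or left-handed with probability $1/2$.

First, \eqref{eq:law} is exact in the limit, with $N_0=1/(\kappa\eps^2)$.

\begin{theorem}\label{th:1}
Let $\eps\to0$ and $\eps^2N\to\tau\in(0,\infty)$. The knot type of the loop converges in distribution to $K_*\#\T(\kappa\tau)$, where $K_*$ is independent of $\T(\kappa\tau)$ and its law does not depend on $\tau$. In particular,
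\[
\wt\to Ae^{-\kappa\tau},\qquad A=\Pr(K_*\text{ is trivial})>0.
\]
\end{theorem}

Second, the same constant governs loops much longer than $N_0$.

\begin{theorem}\label{th:2}
For every $\delta>0$ there is $\eps_0>0$ such that, for all $\eps<\eps_0$ and all $N\ge\eps^{-2}\ln^2(1/\eps)$,
\[
\exp\left[-(1+\delta)\kappa\eps^2N\right]\le\wt\le\exp\left[-(1-\delta)\kappa\eps^2N^{1-4\eps}\right].
\]
\end{theorem}

Thus $-\ln\wt\sim N/N_0$ in this range as long as $\ln N=o(1/\eps)$.

Third, $\kappa$ is not special to the density \eqref{eq:P}.

\begin{theorem}\label{th:3}
Let $g$ be a piecewise continuous probability density with $g(x)\le\bar g(x):=\int_x^\infty g$. Take $N-1$ independent isotropic segments such that $\eps\ln r$ has density $g$, and close the chain by its chord. As $\eps\to0$ and $\eps^2N\to\tau\in(0,\infty)$, the knot type converges in distribution to $\T\big(\kappa\tau\int g^3/\bar g^{\,2}\big)$.
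\end{theorem}

In other words, in this limit
\begin{equation}\label{eq:general}
\frac1{N_0}\sim\frac{\pi^2}{11520}\,\langle h^2\rangle,\qquad h=-\frac{d\ln\Pr(\text{length}>r)}{d\ln r},
\end{equation}
where the average is over the segment length $r$.

\section{Models and Methods}\label{sec:methods}

Below, $c$ and $C$ are positive absolute constants that may change from line to line, $C_L$ depends only on $L$, and $\eps$ is small. We disregard degenerate configurations of probability zero.

\subsection{Models}

Write a segment as $e=ru$, where $u$ is a unit vector, and call $t=\ln r$ its \emph{scale}. Under \eqref{eq:P} the scale has density
\[
f(t)=c_\eps\frac{e^{-\eps t}}{1+e^{-\alpha t}},\qquad c_\eps=\frac\alpha\pi\sin\frac{\pi\eps}\alpha\le\eps,\qquad c_\eps/\eps\to1.
\]
Let $G(t)=\int_t^\infty f$ and $h=f/G$. Since $1/(1+e^{-\alpha t})$ increases to $1$,
\begin{equation}\label{eq:h}
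G(t)\le e^{-\eps t},\qquad\frac{\eps}{1+e^{-\alpha t}}\le h(t)\le\eps.
\end{equation}
In particular, $f(t')\le\eps G(t)$ whenever $t'\ge t$.

A \textbf{truncated chain} has $n$ independent isotropic segments whose scales have density $f$ conditioned on $t<T$, where $T\le\infty$. Its parameters are
\[
q=G(T),\qquad\theta=\frac{\eps nq}{1-q}.
\]
In a \textbf{marked} truncated chain, one uniformly chosen segment has scale exactly $T$ instead. For $t<T<\infty$, \eqref{eq:h} gives $f(t)\le\eps qe^{\eps(T-t)}$. Hence, for $x\ge0$,
\begin{equation}\label{eq:sum}
\E\sum_{i:\,t_i<T-x}e^{t_i-T}\le\frac{\theta}{1-\eps}\,e^{-(1-\eps)x}.
\end{equation}

We turn a chain $\Gamma=(e_1,\dots,e_n)$ into a knot $K(\Gamma)$ in two ways. The \textbf{chord closure} joins its ends by a straight segment. The \textbf{ray closure} adds an incoming ray of direction $u_0$ and an outgoing ray of direction $u_{n+1}$, which meet at the point at infinity of $S^3$. Unless they are specified, these two directions are independent and uniform.

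\subsection{Loop closure}

Put $n=N-1$. By cyclic symmetry we may suppose that the last segment of the loop is the longest, and regard it as the chord of the other $n$. Let $S$ be the sum of these $n$ segments and $R$ their greatest length. Their joint density is proportional to $P(|S|)\,1_{|S|>R}\prod_iP(r_i)$.

Let $Q$ be the law with density proportional to $P(R)\prod_iP(r_i)$. For any observable $F$ of the loop,
\begin{equation}\label{eq:weight}
\E_{\rm loop}F=\frac{\E_Q[\Psi F]}{\E_Q\Psi},\qquad\Psi=\frac{P(|S|)}{P(R)}\,1_{|S|>R}\in[0,1].
\end{equation}
Under $Q$, and given $R$, the segments form a marked truncated chain with $T=\ln R$. In particular, their directions are independent.

\begin{lemma}\label{lem:Q}
Let $\eps\to0$. Uniformly in $n\ge\eps^{-3/2}$, we have $\theta\to3$ and $q\to0$ in $Q$-probability, and $\E_Q\Psi\ge c$. Moreover, $Q(q>x)\le2^{5/\eps}e^{-nx/2}$.
\end{lemma}

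\begin{proof}
The density of $q$ is proportional to $\varphi\,q^{\alpha/\eps}(1-q)^{n-1}$, where $\varphi=P(e^T)q^{-\alpha/\eps}$. By \eqref{eq:h},
\[
0\le\frac{d\ln\varphi}{dT}=\frac{\alpha h(T)}\eps-\frac\alpha{1+e^{-\alpha T}}\le\alpha e^{-\alpha T}.
\]
So $\varphi$ is nonincreasing in $q$. It is constant up to a factor $1+o(1)$ on $q\le1/2$, where $T\ge1/(2\eps)$. Thus $q$ is stochastically smaller than a ${\rm Beta}(2+3/\eps,n)$ variable, and its law is within $o(1)$ of that law in total variation. This gives the limits of $\theta$ and $q$.

For an integer $b$, a ${\rm Beta}(b,n)$ variable $z$ satisfies $\E(1-z)^{-n/2}=\prod_{i=0}^{b-1}\frac{n+i}{n/2+i}\le2^b$. Markov's inequality with $b=\lceil2+3/\eps\rceil$ gives the tail bound.

Suppose that $\theta\le4$. By \eqref{eq:sum}, the unmarked segments have total length at most $20R$ with probability at least $3/4$. Given the lengths, the marked segment makes an acute angle with the sum of the others with probability $1/2$, and then $|S|>R$. When both events occur, $\Psi\ge21^{-\alpha}$.
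\end{proof}

\subsection{Identification of topology}\label{sec:top}

We use three classical facts. A knot with a nontrivial connected summand is nontrivial. A knot on which a height function has only one local maximum is trivial. A polygon with at most five sides is trivial \cite{Ra}.

Consider a chain of total length at most $s$, closed by rays, and a ball of radius at least $2s$ centered at its initial point. Outside the ball, the distance from the center is monotone along each ray, so the outer arc is unknotted. This gives the \emph{ball rule}: if a closed polygon meets the ball in exactly the inner arc, its type is the connected sum of the ray closure and the polygon obtained by replacing that arc with a straight segment. In particular, the ray closure of at most two segments is trivial, because cutting off the rays far away and joining their ends gives at most a pentagon.

Our main tool is a rule for deleting short segments. For a chain $\Gamma$ of $j$ segments, let $R_{ik}=\max_{i<m<k}r_m$ and
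\[
D_{ik}=\det\Big(u_i,\sum_{i<m<k}e_m,\,u_k\Big),\qquad
D_k=\det\Big(\sum_{m<k}e_m,\,u_k,\sum_{m>k}e_m\Big).
\]
Nonadjacent segments $i$ and $k$ can meet only if $D_{ik}=0$. Segment $k$, with $1<k<j$, can meet the chord only if $D_k=0$.

For $0<\eta\le1$, call $\Gamma$ \emph{$\eta$-regular} if $|D_{ik}|\ge\eta R_{ik}$ for all $k\ge i+2$. For the ray closure this includes the indices $0$ and $j+1$. For the chord closure we require in addition that $|D_k|\ge\eta R_{0k}R_{k,j+1}$ for $1<k<j$.

\begin{lemma}\label{lem:del}
Let $\Gamma$ have $j$ segments of given lengths, with independent uniform directions.

(a) $\Gamma$ fails to be $\eta$-regular with probability at most $2j^2\eta$.

(b) Let $\Gamma$ be $\eta$-regular. Let $J$ be a run of consecutive segments, of total length $s$, whose neighbors in the chain have length at least $4js/\eta$. For the chord closure, assume that $j\ge|J|+3$, and that $|J|\le2$ if $J$ contains an end segment. Then
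\[
K(\Gamma)=K(\Gamma\setminus J)\,\#\,K_J.
\]
Here $\Gamma\setminus J$ consists of the remaining vectors placed head to tail, and $K_J$ is the ray closure of $J$ in the directions of its two neighbors. If $|J|\le2$, then $K_J$ is trivial.
\end{lemma}

\begin{proof}
(a) The projection of a uniform unit vector on a fixed axis is uniform on $[-1,1]$. Apply this to the longest segment between $i$ and $k$. The condition on $D_{ik}$ then fails with probability at most $\eta\,\E|u_i\times u_k|^{-1}=\pi\eta/2$.

For $D_k$, apply it to $u_k$. The two sums in $D_k$ are independent and isotropic. By Newton's shell theorem, their inverse lengths have means at most $1/R_{0k}$ and $1/R_{k,j+1}$. This gives the same bound. There are at most $j^2$ conditions.

(b) Multiply the vectors in $J$ by $\lambda$, and decrease $\lambda$ from $1$ towards $0$. We claim that no determinant vanishes.

If the sum in $D_{ik}$ misses $J$, then $D_{ik}$ is unchanged. If the sum lies within $J$, then $D_{ik}$ is multiplied by $\lambda$. Otherwise the sum contains a neighbor of $J$, and $D_{ik}$ changes by at most $s<\eta R_{ik}$.

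Now consider $D_k$. Suppose that each of its two sums either misses $J$ or contains a neighbor of $J$. A sum whose longest term has length $R'$ then changes by at most $\eta R'/4j$, and its length stays at most $jR'$. So $D_k$ changes by at most $\eta R_{0k}R_{k,j+1}/2$. In the remaining case, one sum lies within $J$, so $J$ contains an end segment. Since $|J|\le2$, the other sum misses $J$, and $D_k$ is multiplied by $\lambda$.

The deformation is therefore an isotopy. As $\lambda\to0$, the curve converges to the closure of $\Gamma\setminus J$, which is embedded. A small fixed ball around the vertex where $J$ collapses eventually contains only $J$ and parts of its two neighbors. Magnified by $1/\lambda$, this arc converges to a ray closure of $J$, in which a neighboring chord contributes its limiting direction. This proves the decomposition.
\end{proof}

\section{Results}\label{sec:results}

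\subsection{Three segments of comparable length}\label{sec:three}

Let $\chi(t_1,t_2,t_3)$ be the probability that the ray closure of three segments with given scales is knotted. It is unchanged when all three scales are shifted together.

\begin{proposition}\label{prop:kappa}
The ray closure of three segments is trivial or a trefoil, and
\[
\iint_{\mathbb R^2}\chi(v,0,v')\,dv\,dv'=\frac{\pi^2}{11520}=\kappa.
\]
\end{proposition}

The proof begins with a criterion in terms of pierced triangles, of the kind used by Calvo for hexagons \cite{Ca}. It then uses Gale duality for Gaussian vectors, a standard device in geometric probability; see \cite{KR} for a recent use with stick knots.

\begin{proof}
Let the vertices be $p_0,\dots,p_3$. Only the ray at $p_0$ can pierce the triangle $p_1p_2p_3$. If it does not, we can remove $p_2$, and the knot is trivial. Likewise, the ray at $p_3$ must pierce $p_0p_1p_2$.

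Suppose that both triangles are pierced, at points $y$ and $y'$ respectively. Let $\mu$ denote the ratio of the barycentric weight of $p_2$ to that of $p_1$. If $\mu(y)\ne\mu(y')$, the rays lie in different half-planes bounded by the line $p_0p_3$. The knot type is therefore constant on each of the connected sets $\mu(y)<\mu(y')$ and $\mu(y)>\mu(y')$. In the first set, we can move $y$ out through the side $p_1p_3$ without a crossing, so the knot is trivial.

For the second set, affine invariance reduces the question to one example:
\begin{gather*}
p_0=(1,1,1),\quad p_1=(-1,-1,1),\quad p_2=(1,-1,-1),\quad p_3=(-1,1,-1),\\
y=(p_1+2p_2+5p_3)/8,\qquad y'=(5p_0+2p_1+p_2)/8.
\end{gather*}
The projection on the first two coordinates has crossings $1,2,3,4$ at $(-\frac13,\frac13)$, $(0,\frac12)$, $(\frac13,\frac13)$ and $(0,0)$. They are met in the order $1^+2^-3^+4^+4^-1^-2^+3^-$, where $+$ means over and $-$ means under. Removing the kink $4$ leaves the alternating diagram of a trefoil.

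Now write $u_0=-\sum_{i=1}^3x_iu_i$ and $u_4=-\sum_{i=1}^3y_iu_i$, and put $X_i=x_i/r_i$ and $Y_i=y_i/r_i$. The weights of $y$ at $p_1,p_2,p_3$ are proportional to $X_1-X_2$, $X_2-X_3$, $X_3$, and symmetrically for $y'$. The criterion for a trefoil becomes
\begin{gather*}
X_1>X_2>X_3>0,\qquad Y_3>Y_2>Y_1>0,\\
(X_2-X_3)(Y_2-Y_1)>(X_1-X_2)(Y_3-Y_2).
\end{gather*}
Set
\[
a=\frac{x_2y_1}{x_1y_2},\qquad b=\frac{x_3y_2}{x_2y_3},\qquad\sigma=\frac{X_2}{X_1},\qquad\rho=\frac{Y_2}{Y_3}.
\]
Then $Y_1/Y_2=a/\sigma$ and $X_3/X_2=b/\rho$, and the last inequality reads $(1-b)\sigma+(1-a)\rho>1-ab$. So the criterion has two parts. The directions must satisfy
\[
\mathcal E:\qquad x_i,y_i>0\ \ (i=1,2,3),\qquad a<1,\quad b<1,
\]
and $(\sigma,\rho)$ must lie in the triangle $\Delta$ with vertices $(a,1)$, $(1,1)$, $(1,b)$. For fixed directions, $dv\,dv'=d\sigma\,d\rho/(\sigma\rho)$. The required integral is therefore
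\begin{equation}\label{eq:I}
\Pr(\mathcal E)\,\E[I\mid\mathcal E],\qquad I=\iint_\Delta\frac{d\sigma\,d\rho}{\sigma\rho}.
\end{equation}

Positive rescalings of $u_0,\dots,u_4$ do not affect $\mathcal E$, $a$ or $b$. We may thus replace these vectors by independent standard Gaussian vectors. The kernel of the $3\times5$ matrix that they form is spanned by $(1,x_1,x_2,x_3,0)$ and $(0,y_1,y_2,y_3,1)$. It is a uniformly distributed plane in $\mathbb R^5$, so it has the law of the row space of a $2\times5$ Gaussian matrix. If that matrix has columns $w_0,\dots,w_4\in\mathbb R^2$, then
\begin{equation}\label{eq:gale}
w_i=x_iw_0+y_iw_4\qquad(i=1,2,3).
\end{equation}
The event $\mathcal E$ says that $w_0,\dots,w_4$ follow one another in this order, clockwise or counterclockwise, within an angle less than $\pi$. Hence
\[
\Pr(\mathcal E)=2\cdot\frac{\pi^4/4!}{(2\pi)^4}=\frac1{192}.
\]
The appendix shows that $\E[I\mid\mathcal E]=\pi^2/60$, and $192\cdot60=11520$.
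\end{proof}

We next count these trefoils in a long chain. Fix an integer $L$ and let $\Lambda\ge\eps^{-1/2}$. A \emph{candidate} is a set of indices $i_0<\dots<i_4$, with successive differences at most $L$, that satisfies the following conditions, where $t=t_{i_2}$:
\begin{itemize}
\item[(i)] $|t_{i_1}-t|\le L$ and $|t_{i_3}-t|\le L$;
\item[(ii)] $t_{i_0}>t+\Lambda$ and $t_{i_4}>t+\Lambda$;
\item[(iii)] all other segments between $i_0$ and $i_4$ have scale below $t-\eps^{-1/2}$.
\end{itemize}
A candidate is a \emph{pattern} if $e_{i_1},e_{i_2},e_{i_3}$, closed by rays of directions $u_{i_0},u_{i_4}$, form a trefoil. For small $\eps$, a candidate is determined by its first index, and also by its middle three indices.

\begin{lemma}\label{lem:pat}
Consider unmarked segments of a truncated chain, and let $\eps\to0$ with $qe^{\eps\Lambda}\to0$. A pattern begins at a given index, at least $4L$ from the end, with probability $(\kappa_L+o(1))\eps^2e^{-2\eps\Lambda}$, where $\kappa_L\uparrow\kappa$ as $L\to\infty$. A candidate begins there with probability at most $C_L\eps^2e^{-2\eps\Lambda}$. Candidates begin at two given distinct indices with probability at most $C_L\eps^3e^{-2\eps\Lambda}$.
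\end{lemma}

\begin{proof}
Up to a normalizing factor $1+o(1)$, the first probability is
\begin{multline}\label{eq:pat}
\int dt\,f(t)\,[G(t+\Lambda)-q]_+^2\,\Big(\sum_{m=0}^{L-1}[1-G(t-\eps^{-1/2})]^m\Big)^4\\
\times\iint_{[-L,L]^2}\chi(v,0,v')f(t+v)f(t+v')\,dv\,dv'.
\end{multline}
Substitute $x=\eps t$. The bounds \eqref{eq:h} and $f(t)e^{-2\eps t}\le\eps e^{-|x|}$ justify dominated convergence. The result is as stated, with
\[
\kappa_L=\int_0^\infty e^{-x}\big[1-(1-e^{-x})^L\big]^4dx\ \iint_{[-L,L]^2}\chi(v,0,v')\,dv\,dv'.
\]
The same bounds show that (i) and (ii) together have probability at most $C_L\eps^2e^{-2\eps\Lambda}$.

Given two candidates, choose a middle index $m$ of the second that is not a middle index of the first. Then $t_m$ lies within $2L$ of the scale of another specified segment. Keep only this condition and conditions (i), (ii) for the first candidate, and integrate over $t_m$ first. If $m$ is an outer index of the first candidate, the factor $G(t+\Lambda)$ is replaced by at most $4L\eps G(t+\Lambda)$. Otherwise a new factor of at most $4L\eps$ appears.
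\end{proof}

\subsection{Truncated chains}

We now show that these trefoils account for all the knotting, except that due to the few longest segments. Let $\Gamma_j$ be the chain of the $j$ longest segments, in their original order, together with the ray directions if rays are used. Put $\Gamma_j=\Gamma_n$ for $j>n$.

\begin{proposition}\label{prop:chain}
Consider truncated chains, marked or not, with either closure. Let $\eps\to0$, with $q\to0$, $\theta\le4$ and $\eps^2n\to\tau\in[0,\infty)$. Let $\T(\kappa\tau)$ be independent of the chain. The total variation distance between the laws of
\[
\big(\Gamma_{j_0},K(\Gamma_n)\big)\qquad\text{and}\qquad\big(\Gamma_{j_0},K(\Gamma_{j_0})\#\T(\kappa\tau)\big)
\]
has an upper limit that tends to $0$ as $j_0\to\infty$. If the chain is unmarked and $\theta\to0$, then for each fixed $j_0$ the knot $K(\Gamma_{j_0})$ is trivial with probability tending to $1$.
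\end{proposition}

\begin{proof}
\emph{One step.} We pass from $\Gamma_{j-1}$ to $\Gamma_j$ for $j>j_0\ge12$. Put $W_j=6\ln j$. Define a run $J_j$ in $\Gamma_j$ as follows. Start with the shortest segment, and keep adjoining any neighboring segment whose scale is at most $W_j$ above the largest scale already in the run.

Call step $j$ \emph{exceptional} if one of the following holds:
\begin{itemize}
\item $\Gamma_j$ or $\Gamma_{j-1}$ is not $j^{-4}$-regular;
\item $|J_j|\ge4$;
\item $|J_j|=3$, and $J_j$ contains an end segment or the marked segment.
\end{itemize}
At any other step, Lemma \ref{lem:del} applies to $J_j$ in $\Gamma_j$, because $j^6\ge12j^5$. It also applies to the at most two segments of $J_j$ that are present in $\Gamma_{j-1}$. Both deletions leave the same chain, so
\begin{equation}\label{eq:step}
K(\Gamma_j)=K(\Gamma_{j-1})\,\#\,K_{J_j}.
\end{equation}
The last summand is trivial or a trefoil. Let $X$ count the non-exceptional steps $j>j_0$ at which it is a trefoil.

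\emph{Upper estimates.} Condition on the $j$th largest scale $t$. Condition also on the positions in $\Gamma_j$ of the shortest segment and the marked one; these positions are uniformly distributed. The other scales in $\Gamma_j$ are then independent, with density $f/(G(t)-q)$ on $(t,T)$. By \eqref{eq:h}, this density is at most
\[
H_j=\frac{\eps G(t)}{G(t)-q}=\eps+\frac\theta{nU},\qquad U=\frac{G(t)-q}{1-q}.
\]
Here $U$ is the $j$th smallest of $n$ independent uniform variables, or the $(j-1)$st of $n-1$ in the marked case. Hence $\E(nU)^{-3}\le Cj^{-3}$, and
\[
(\E H_j^3)^{1/3}\le h_j:=\eps+C/j.
\]

Let $k$ be $3$ or $4$. If $|J_j|\ge k$, then some run of $k$ segments containing the shortest has all its scales in $[t,t+3W_j]$. Each unmarked segment of that run, other than the shortest, costs a factor at most $3W_jH_j$. The marked segment or an end of the chain lies within three places of the shortest segment with probability at most $C/j$. Together with Lemma \ref{lem:del}(a), this gives
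\begin{align}
\Pr(|J_j|\ge3)&\le C(W_jh_j)^2,\label{eq:three}\\
\Pr(\text{step $j$ is exceptional})&\le C\big[j^{-2}+(W_jh_j)^3+W_jh_j/j\big].\nonumber
\end{align}
Since $n=O(\eps^{-2})$, some step after $j_0$ is exceptional with probability at most $C\ln j_0/j_0+o(1)$.

At a trefoil step, the shortest segment occupies one of three places in the run. These three cases partition the plane of relative scales in Proposition \ref{prop:kappa}. So step $j$ is a trefoil step with probability at most $\kappa\,\E H_j^2$, and
\begin{equation}\label{eq:EX}
\E X\le\kappa\sum_{j_0<j\le n}h_j^2\le\kappa\tau+C/j_0+o(1).
\end{equation}
For $\tau=0$ this proves the first assertion.

\emph{The Poisson limit.} Let $\tau>0$, and take $L=\lfloor\ln j_0\rfloor$ and $\Lambda=\eps^{-1/2}$. Condition on $\Gamma_{j_0}$ and on the positions of its segments in the full chain. The other segments are independent and are truncated at the $j_0$th largest scale. The value of $G$ at that scale tends to $0$ in probability, so Lemma \ref{lem:pat} applies to them.

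Let $Y_+$ and $Y_-$ count the right- and left-handed patterns that begin at an index $i\le n-4L$ for which $[i,i+4L]$ avoids the conditioned positions. By mirror symmetry, each has conditional mean $\kappa_L\tau/2+o(1)$.

We use the Chen--Stein theorem in the following form \cite[Theorem 2]{AGG}. Suppose that each of a family of events is independent of those outside its neighborhood. Then their indicators are within total variation distance $4(b_1+b_2)$ of independent Poisson variables with the same means. Here $b_1$ sums the products of the probabilities over neighboring pairs, equal ones included, and $b_2$ sums the joint probabilities over distinct neighboring pairs. In our case, patterns that begin more than $4L$ apart involve disjoint sets of segments, and Lemma \ref{lem:pat} gives $b_1+b_2\le C_Ln\eps^3\to0$. Thus $Y_\pm$ are asymptotically independent Poisson variables, independent of $\Gamma_{j_0}$.

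Take one of these patterns, and let $j$ be the rank of its shortest middle segment. Its five segments are consecutive in $\Gamma_j$. Since $2L\le W_j<\Lambda-L$, the run $J_j$ is exactly its middle triple. Distinct patterns give distinct steps. So each pattern is counted in $X$, with the same handedness, unless regularity fails at its step.

The bound \eqref{eq:EX} did not use regularity. It therefore also holds for the count $X'\ge X$ in which that requirement is dropped. We have $X'\ge Y_++Y_-$, and
\[
\Pr(X'\ne Y_++Y_-)\le(\kappa-\kappa_L)\tau+C/j_0+o(1).
\]
When no step is exceptional, $X=X'$. With \eqref{eq:step}, this proves the first assertion.

Finally, suppose that the chain is unmarked and $\theta\to0$. Then $H_j\to0$ in probability for each fixed $j$. The ratios of successive lengths among the $j_0$ longest segments therefore tend to infinity in probability. Apply Lemma \ref{lem:del}, with a small fixed $\eta$, to delete the shortest segment repeatedly. The process ends at a pentagon, or at the ray closure of two segments. Letting $\eta\to0$ proves the second assertion.
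\end{proof}

\begin{proof}[Proof of Theorem \ref{th:3}]
Now $f(t)=\eps g(\eps t)$, $h\le\eps$ and $q=\theta=0$. The preceding proof applies, with changes only in the two mean values. For $\Lambda=\eps^{-1/2}$, the integral \eqref{eq:pat} divided by $\eps^2$ tends to
\[
\int\frac{g^3}{\bar g^{\,2}}\big[1-(1-\bar g)^L\big]^4dx\ \iint_{[-L,L]^2}\chi(v,0,v')\,dv\,dv'.
\]
The bound $C_L\eps^3$ for two candidates follows from $f\le\eps$. The densities of the $n$ ordered scales add up to $nf$, so \eqref{eq:EX} can be replaced by
\[
\E X'\le n\iiint\chi(t_1,t_2,t_3)\frac{f(t_1)f(t_2)f(t_3)}{G(\min_it_i)^2}\,dt_1\,dt_2\,dt_3\ \longrightarrow\ \kappa\tau\int\frac{g^3}{\bar g^{\,2}}.
\]
The convergence is dominated, because $f(t_k)\le\eps G(\min_it_i)$. The two means agree as $L\to\infty$.
\end{proof}

\subsection{Loops of length comparable to $N_0$}

Closure changes the statistics of the longest segments of a loop. Their scales are spaced at distances of order one, and they are the source of $K_*$.

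\begin{proof}[Proof of Theorem \ref{th:1}]
Work under $Q$. By Lemma \ref{lem:Q}, $\theta\to3$, $q\to0$ and hence $T\to\infty$ in probability. Given $T$, the numbers $T-t_i$ of the unmarked segments are independent, with total intensity $(n-1)f(T-x)/(1-q)$ at $x>0$. By \eqref{eq:h}, this intensity tends to $3$, uniformly on bounded intervals.

Accordingly, let $0<\zeta_1<\zeta_2<\cdots$ be a Poisson process of rate $3$. Take segments of lengths $1,e^{-\zeta_1},e^{-\zeta_2},\dots$ with independent uniform directions, and order them by independent uniform labels. Let $\Gamma_j^*$ be the chain of the $j$ longest, and let $S^*$ be the sum of all the segments. For fixed $j$, the chain $\Gamma_j/R$ converges to $\Gamma_j^*$ in total variation.

In the limit, \eqref{eq:three} becomes $\Pr(|J_j|\ge3)\le Cj^{-2}\ln^2j$. This bound and the bound $Cj^{-2}$ on irregularity are summable. By \eqref{eq:step} and the Borel--Cantelli lemma, $K(\Gamma_j^*)$ is almost surely equal to some $K_\infty$ for all large $j$.

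By \eqref{eq:sum}, the total length of the segments outside $\Gamma_j$, divided by $R$, tends to $0$ in probability as $\eps\to0$ and then $j\to\infty$. Also $|S^*|\ne1$ almost surely. Put $\psi(z)=z^{-3}1_{z>1}$, and let $S_j$ be the end-to-end vector of $\Gamma_j$. It follows that $\Psi-\psi(|S_j|/R)\to0$ in probability in the same iterated limit. Proposition \ref{prop:chain} now gives, for every knot type $K$,
\[
\E_Q\big[\Psi\,1_{K(\Gamma_n)=K}\big]\to\E\big[\psi(|S^*|)\,1_{K_\infty\#\T(\kappa\tau)=K}\big],\qquad\E_Q\Psi\to\E\psi(|S^*|),
\]
with $\T(\kappa\tau)$ independent of $(S^*,K_\infty)$. By \eqref{eq:weight}, the convergence in the theorem holds, where $K_*$ is distributed as $K_\infty$ under the weight $\psi(|S^*|)$.

It remains to prove that $A>0$. Choose $j_0$ so that the summable bounds above add up to at most $1/10$ over $j>j_0$. Condition on the first $j_0-1$ spacings of the Poisson process exceeding $M$, an event of positive probability. By lack of memory, this amounts to adding $M$ to each of them. Doing so cannot enlarge any run $J_j$, and Lemma \ref{lem:del}(a) holds for all lengths. So we still have $K_\infty=K(\Gamma_{j_0}^*)$ with probability at least $9/10$.

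For large $M$, repeated deletion shows that $K(\Gamma_{j_0}^*)$ is trivial with probability at least $9/10$. Given the lengths, $|S^*|>1$ with probability at least $1/2$. All three events thus occur together with positive probability.
\end{proof}

A knot has only finitely many decompositions into summands. Hence the limiting probability of every knot type is a polynomial in $\tau$ times $e^{-\kappa\tau}$. In this limit all knots share one decay length, as was observed numerically for other models in \cite{DT,MG,Xi}.

\subsection{Loops much longer than $N_0$}

The upper bound follows the strategy of \cite{DPS,Di}: we look for a small knotted arc that the rest of the loop does not pass through. Here the arcs can be protected almost without loss in their number.

\begin{proof}[Proof of the upper bound in Theorem \ref{th:2}]
We have $\eps^2N^{1-4\eps}\to\infty$, so constant factors in $\wt$ do not matter. By \eqref{eq:weight} and Lemma \ref{lem:Q}, it is enough to work under $Q$. The same lemma gives
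\[
Q\big(q>\sqrt\eps\,N^{-2\eps}\big)\le\exp\big(-\tfrac14\sqrt\eps\,N^{1-2\eps}\big),
\]
which is negligible. Condition on a value $q\le\sqrt\eps\,N^{-2\eps}$ and on the marked position. Lemma \ref{lem:pat} then applies with $\Lambda=2\ln N+\eps^{-1/2}$.

Cut the chain into windows of $L^2$ segments, and discard the remainder and the window with the mark. Call a window \emph{good} if it contains exactly one candidate, and this candidate satisfies the following:
\begin{itemize}
\item it is a pattern, and $|u_{i_0}\times u_{i_4}|\ge\eps$;
\item the chain of all segments strictly between $i_0$ and $i_4$, closed by rays of directions $u_{i_0}$ and $u_{i_4}$, is knotted.
\end{itemize}
Apply Lemma \ref{lem:del} with $\eta=\eps$ to the at most four runs of short segments in (iii). It shows that, given the lengths, a candidate is a pattern but fails one of the other conditions with probability at most $C_L\eps$. By Lemma \ref{lem:pat}, a window is thus good with probability at least $(L^2-4L)(\kappa_L-o(1))\eps^2N^{-4\eps}$. For large fixed $L$, the number $Z$ of good windows is binomial, with
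\[
\E Z\ge(1-\delta/2)\kappa\eps^2N^{1-4\eps}.
\]

In a good window, the segments strictly between $i_0$ and $i_4$ have total length at most $s=4Le^{t+L}$. Take the ball of radius $2s$ centered at the end of segment $i_0$. By the ball rule, the loop is knotted unless each of these $Z$ balls is hit by a side of the polygon outside its own arc $i_0,\dots,i_4$.

Rotate each of the $Z$ arcs about the line through its endpoints, by an independent uniform angle. This preserves the law of the chain and the set of good windows, and it leaves all other sides fixed, including the chord. Condition on the configuration before rotation.

Since $|u_{i_0}\times u_{i_4}|\ge\eps$, the center of a ball is uniform on a circle of radius at least $\eps e^{t+\Lambda}/5$. A uniform point on a circle of radius $\rho$ lies within distance $d$ of a given line with probability at most $C\sqrt{d/\rho}$. So the ball meets one of $N$ given lines with probability at most
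\[
\gamma=C_LN\eps^{-1/2}e^{-\Lambda/2}=C_L\eps^{-1/2}e^{-1/(2\sqrt\eps)}\to0.
\]

Say that a ball is hit \emph{from the left} if it meets a fixed side or an earlier arc, and \emph{from the right} if it meets a later arc. Reveal the angles from left to right. This shows that any $k$ specified balls are all hit from the left with probability at most $\gamma^k$. The same holds from the right. If all the balls are hit, then at least half are hit from the same side. For $Z\ge1$ this has probability at most $2\cdot2^Z\gamma^{Z/2}\le(4\sqrt\gamma)^Z$. The probability of an unknot is therefore at most
\[
\E(4\sqrt\gamma)^Z\le\exp\big[-(1-4\sqrt\gamma)\,\E Z\big].\qedhere
\]
\end{proof}

For the lower bound, we use the longer segments to stretch the loop, so that it splits into independent blocks.

\begin{proof}[Proof of the lower bound in Theorem \ref{th:2}]
Fix a large $\tau$ and put $m=\lfloor\eps^2n/\tau\rfloor$, which tends to infinity. Call the $m$ longest segments \emph{long}, and let $r_*$ be the smallest of their lengths. Under $Q$, we impose three sets of conditions.

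\emph{Lengths.} We require that $\theta\le4$, that the unmarked long segments have total length at most $20R$, and that $G(\ln r_*)\le q+4m/n$. By Lemma \ref{lem:Q}, \eqref{eq:sum} and Markov's inequality, this has probability at least $1/2-o(1)$.

\emph{Positions.} We require that the first segment be long and that the last be the marked one. We divide the other positions into $m-2$ intervals, as equal as possible, and require one long segment in each. Independently of the lengths, this has probability at least
\[
\frac{(n/2m)^{m-2}}{m\binom nm}\ge n^{-2}(2e)^{-m}.
\]
The remaining segments form $m-1$ blocks, of sizes $n_b\le3n/m\le4\tau/\eps^2$. Given the lengths and positions of the long segments, the blocks are independent unmarked chains truncated at $\ln r_*$. Their parameters satisfy $q_b\to0$ and $\theta_b\le24(1/m+\eps)\to0$.

\emph{Directions and blocks.} We require that the first $m-1$ long segments make angles at most $10^{-3}$ with the upward vertical, and that the last make an angle between $\pi/6$ and $\pi/3$. We also require that each block have total length at most $10^{-4}r_*$, and a trivial ray closure in the directions $u,u'$ of its two neighbors.

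Let $F_b(u,u')$ be the probability of this last requirement for block $b$. Proposition \ref{prop:chain} and \eqref{eq:sum} show that $F_b-\exp(-\kappa\eps^2n_b)\to0$ in $L^1(du\,du')$. The convergence is uniform over the allowed parameters, as one sees by passing to subsequences. By rotation invariance, for every $u$ the set of $u'$ with $F_b(u,u')<\frac12\exp(-\kappa\eps^2n_b)$ has measure $o(1)$. Choosing the directions one after another, we find that the third set of conditions has probability at least $c^m\exp(-\kappa\eps^2n)$. The constant $c$ does not depend on $\tau$.

We claim that these conditions force an unknot. Put a ball of radius $10^{-3}r_*$ around the initial point of each block. Every long segment rises by at least $r_*/2$. So the balls are disjoint, and each meets the chain only in its own block and the two adjacent segments.

Measure positions from the initial point of the chain. On the balls, the ratio of horizontal distance to height is below $0.003$. The chord has horizontal extent at least $0.47R$ and height at most $21R$, so along it that ratio exceeds $0.02$. Thus the chord misses the balls. By the ball rule, we may straighten the arc in each ball without changing the knot type. What remains is an ascending arc closed by a chord, which is trivial.

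The last segment makes an acute angle with the sum of the others. Hence $R<|S|\le22R$ and $\Psi\ge22^{-\alpha}$. By \eqref{eq:weight},
\[
-\ln\wt\le\kappa\eps^2n+C\eps^2n/\tau+2\ln n+C.
\]
In the stated range, $\ln n=o(\eps^2n)$. Taking $\tau$ large completes the proof.
\end{proof}

\section{Conclusions}

The divergence of $N_0$ at the border of normalizability has a geometric cause. Knotting needs three segments of comparable length, which fixes the exponent at $\beta=2$. An average over their shapes fixes the amplitude at $B=11520/\pi^2\approx1167$. Both values are compatible with the error bars in \eqref{eq:fit}. At $\alpha=3.5$ our formula gives $4669$, against the measured value of about $4800$ \cite{MG}. This agreement is not itself a consequence of the theorems, which are asymptotic and concern the exact ensemble; the data were obtained for short loops with an approximate sampler.

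For very broad distributions, \eqref{eq:general} shows that the quantity controlling $N_0$ is the mean square of the local tail exponent. No moment of the segment length enters. This is consistent with the failure, reported in \cite{MG}, of moments to predict $N_0$.

Two questions remain. We have described $A$ by a limiting model but have not evaluated it. Also, when $N\to\infty$ at fixed $\alpha$, our control of the decay length is one-sided: Theorem \ref{th:2} gives $\liminf_{N}N/(-\ln\wt)\ge1/[(1+\delta)\kappa\eps^2]$, but its upper bound on $\wt$ has the power $N^{1-4\eps}$ in place of $N$. We have not proved strictly exponential decay in that order of limits. As far as we know, this is also open for Gaussian and equilateral loops.

\appendix
\section{On the average of the integral $I$}

Condition on $\mathcal E$ throughout. The four successive angles between $w_0,\dots,w_4$, together with $\pi$ minus their sum, are uniform on a simplex. So the five lines spanned by these vectors are distributed as independent uniform lines, labeled in cyclic order. In particular, their law is invariant under cyclic relabeling.

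Let $[i,k]$ be the absolute value of the sine of the angle between $w_i$ and $w_k$, with indices modulo $5$. Define the cross-ratios
\[
c_k=\frac{[k,k+1]\,[k-1,k+2]}{[k-1,k+1]\,[k,k+2]}\in(0,1).
\]
Ptolemy's relation gives
\begin{equation}\label{eq:ptolemy}
1-c_k=\frac{[k-1,k]\,[k+1,k+2]}{[k-1,k+1]\,[k,k+2]}=c_{k-1}c_{k+1}.
\end{equation}
By \eqref{eq:gale}, $a=c_0$ and $b=c_3$. Hence $c_4=1-ab$, $c_1=(1-a)/(1-ab)$ and $c_2=(1-b)/(1-ab)$.

The slanted side of the triangle $\Delta$ in \eqref{eq:I} is $\rho=(1-c_2\sigma)/c_1$. Therefore
\[
I=\int_{c_0}^1\ln\frac{c_1}{1-c_2\sigma}\,\frac{d\sigma}\sigma=-\ln c_0\ln c_1+\Li(c_2)-\Li(1-c_1).
\]
Let $\mathcal L(z)=\Li(z)+\frac12\ln z\ln(1-z)$ be the Rogers dilogarithm. It satisfies $\mathcal L(z)+\mathcal L(1-z)=\pi^2/6$ and the five-term relation $\sum_k\mathcal L(c_k)=\pi^2/2$ \cite{Za}. The first identity and \eqref{eq:ptolemy} give
\[
I=\mathcal L(c_1)+\mathcal L(c_2)-\frac{\pi^2}6-\frac12\big(\ln c_0\ln c_1+\ln c_2\ln c_3\big).
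\]
By the five-term relation and cyclic symmetry, $\E\mathcal L(c_k)=\pi^2/10$. Put $M=\E[\ln c_k\ln(1-c_k)]$. By \eqref{eq:ptolemy} and cyclic symmetry, $\E[\ln c_k\ln c_{k+1}]=M/2$. Thus
\begin{equation}\label{eq:EI}
\E I=\frac{\pi^2}{30}-\frac M2.
\end{equation}

The quantity $\ln c_k\ln(1-c_k)$ depends only on an unordered set of four of the lines. Averaging over $k$ amounts to omitting one of the five at random. So $M$ can be computed for four independent uniform lines.

Represent these lines by points of $\mathbb R/\mathbb Z$, and put
\[
\ell(x)=\ln|2\sin\pi x|=-\sum_{m\ge1}\frac{\cos2\pi mx}m.
\]
For each of the three pairings of the four points, add the values of $\ell$ at its two differences. Call the results $\Pi_1$ and $\Pi_2$ for the two pairings of opposite sides, and $\Pi_3$ for the diagonals. Then
\[
M=\E(\Pi_1-\Pi_3)(\Pi_2-\Pi_3)=\frac12\,\E\sum_{i<k}(\Pi_i-\Pi_k)^2-\E(\Pi_1-\Pi_2)^2.
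\]
The sum in the first term is symmetric, so it can be evaluated without ordering the points. The six values of $\ell$ are then pairwise independent, with mean $0$ and variance $\pi^2/12$. The sum therefore has mean $3\cdot4\cdot\pi^2/12=\pi^2$.

For the second term, let $s_1,\dots,s_4$ be the gaps between successive points. They are uniform on a simplex, and hence exchangeable. Since $\Pi_1-\Pi_2=\ell(s_1)+\ell(s_3)-\ell(s_2)-\ell(s_4)$,
\[
\E(\Pi_1-\Pi_2)^2=4\,\E\ell(s_1)^2-4\,\E\ell(s_1)\ell(s_2).
\]
The known integral $\int_0^\pi\vartheta^2\ln^2(2\cos\frac\vartheta2)\,d\vartheta=11\pi^5/180$ \cite{BB} is equivalent to $\int_0^1(x-\frac12)^2\ell(x)^2dx=11\pi^2/720$. It gives
\[
\E\ell(s_1)^2=3\int_0^1(1-x)^2\ell(x)^2dx=3\Big(\frac{11\pi^2}{720}+\frac{\pi^2}{48}\Big)=\frac{13\pi^2}{120}.
\]
The pair $(s_1,s_2)$ has density $6(1-x-y)$ on $x+y<1$. Replace $y$ by $1-y$, symmetrize, integrate by parts and apply Parseval's identity:
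\begin{align*}
\E\ell(s_1)\ell(s_2)&=3\int_0^1\!\!\int_0^1|x-y|\,\ell(x)\ell(y)\,dx\,dy=-6\int_0^1\Big(\int_0^x\ell\Big)^2dx\\
&=-6\sum_{m\ge1}\frac1{8\pi^2m^4}=-\frac{\pi^2}{120}.
\end{align*}
Thus $\E(\Pi_1-\Pi_2)^2=7\pi^2/15$ and $M=\pi^2/2-7\pi^2/15=\pi^2/30$. By \eqref{eq:EI}, $\E I=\pi^2/60$.

\end{document}
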